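\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\HH}{\mathrm{HH}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Cocores and Stein fillability]{Generation by cocores as an obstruction to Stein fillability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D35; Secondary 53D37, 53D40, 32Q28.}
\keywords{Stein filling, Liouville domain, wrapped Fukaya category, Lagrangian cocore planes}

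\begin{abstract}
We construct, in every odd dimension at least seven, a closed contact manifold which bounds a Liouville domain diffeomorphic to a subcritical Stein domain but has no Stein filling. In every odd dimension at least thirteen we find such examples among the hypersurfaces of restricted contact type in the standard $\C^n$. Thus a Liouville domain can have the topology of a Weinstein domain, embed exactly in $\C^n$ and have vanishing wrapped Fukaya category without being Weinstein. The obstruction comes from the generation of the wrapped Fukaya category by cocores: if the symplectic cohomology of a Weinstein manifold is nonzero in infinitely many homotopy classes, then so is the wrapped Floer cohomology of some pair of Lagrangian planes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Liouville filling} of a closed contact manifold is a compact exact symplectic manifold having it as convex boundary. The filling is \emph{Weinstein} if its Liouville vector field is gradient-like for a Morse function. By the work of Y.~Eliashberg and K.~Cieliebak \cite{CE}, Weinstein fillability is equivalent to Stein fillability. A Stein domain of dimension $2n$ has handles of index at most $n$, and for $n>2$ every almost complex manifold with such a handle decomposition carries a Stein structure. One can therefore ask whether, in high dimensions, topology is all that separates the two notions of fillability: \emph{if a contact manifold has a Liouville filling with handles of index at most $n$, is it Stein fillable?}

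We show that the answer is no. Throughout, $M$ is the mapping torus of a matrix $A\in SL_2(\Z)$ of trace greater than two, acting on $T^2$.

\begin{thm}\label{main}
For every $n\ge4$ there is a contact structure on $M\times S^{2n-4}$ which has a Liouville filling diffeomorphic to the subcritical Stein domain $D^*M\times D^{2n-6}$, but has no Stein filling.
\end{thm}

The same phenomenon occurs inside Euclidean space. The boundary of a compact domain in $\C^n$ is of \emph{restricted contact type} if some global primitive of the standard symplectic form makes the domain a Liouville domain.

\begin{thm}\label{main-euclidean}
For every $n\ge7$ there is a compact domain $X\subset\C^n$, with handles of index less than $n$, whose boundary is of restricted contact type and has no Stein filling.
\end{thm}

B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko \cite{CDGG}, and independently S.~Ganatra, J.~Pardon and V.~Shende \cite{GPS2}, proved that the cocores generate the wrapped Fukaya category of a Weinstein manifold. It follows that the open-closed map is an isomorphism \cite{CDGG,Ganatra}. Theorem~\ref{main-euclidean} shows that these properties, even together with the right topology, do not characterise Weinstein domains.

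\begin{cor}\label{no converse}
For every $n\ge7$ there is a Liouville subdomain of $\C^n$ which is diffeomorphic to a subcritical Stein domain, has vanishing symplectic cohomology and wrapped Fukaya category over every ring, and is not Liouville homotopic to a Weinstein domain.
\end{cor}

The examples are products. Let $W\cong M\times[-1,1]$ be the Liouville domain of H.~Geiges \cite{Geiges} and Y.~Mitsumatsu \cite{Mitsumatsu}, which is described in Section~\ref{ss: W}. Theorem~\ref{main} follows from the next result, and Theorem~\ref{main-euclidean} from a refinement of it.

\begin{thm}\label{main-product}
Let $Q$ be a connected Liouville domain of positive dimension whose symplectic cohomology is nonzero over some field. Then the contact boundary of $W\times Q$ has no Stein filling.
\end{thm}

Some hypothesis on $Q$ is necessary, because $W\times D^2$ is Liouville homotopic to a Weinstein domain by a theorem of J.~Breen and A.~Christian \cite{BC}; see also \cite{EOY}.

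The closest earlier result is the recent construction in \cite{Fake} of a twelve-dimensional Liouville manifold which is diffeomorphic to $T^*M\times\C^3$ and is not symplectomorphic to any Weinstein manifold. That example also starts from $W$, and we claim no novelty for this choice. The theorem of \cite{Fake} concerns one particular Liouville manifold. Here we exclude every Stein filling of the boundary, including for domains whose own Floer theory vanishes.

Contact manifolds which are Liouville fillable but not Stein fillable were found by J.~Bowden \cite{Bowden} in dimension three, and in higher dimensions in \cite{BCS,Zhou,BGMZ}. Another obstruction to Stein fillability appears in \cite{LMN}. As far as we know, these higher-dimensional arguments use a Stein filling only through its exactness and its topology, so they cannot give Theorem~\ref{main}.

\begin{rem}
Our method needs an infinite fundamental group. It does not decide whether a contact sphere bounding a Liouville ball is Stein fillable, and it does not answer the question above in dimension five.
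\end{rem}

\subsection{Strategy of the proof}
Suppose that $X$ is a Weinstein filling of $Y=\partial(W\times Q)$. The covering of $Y$ with group $G=\pi_1(M)$ extends over $X$, and therefore the Floer groups of $X$ split according to $G$.

First we show that the wrapped Floer cohomology of two Lagrangian planes in $X$ has only finitely many nonzero summands. In the part of the cover where the Reeb flow has unbounded orbits, it also has a first integral, and a contact isotopy of the cover shifts this first integral as far as we like. By generation, it follows that the symplectic cohomology of $X$ has only finitely many nonzero summands too.

Then we show that the summands of symplectic cohomology indexed by nontrivial conjugacy classes are the same for $X$ and for $W\times Q$. The reason is that a closed one-form, defined on a cover of the filling, keeps Floer cylinders inside the symplectisation of $Y$. Infinitely many of these summands are nonzero, which is a contradiction.

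For a domain in $\C^n$ all these groups vanish. We then take as a factor a Weinstein subdomain of $\C^3$ whose Floer theory is nonzero with twisted coefficients, due to M.~Maydanskiy, E.~Murphy and K.~Siegel. We trade the twisting for a circle bundle and apply the previous argument to a filling of dimension two higher.

Section~\ref{sec: setup} describes the domain $W$ and the class of contact manifolds to which the argument applies. In Section~\ref{sec: finiteness} we derive a finiteness principle from generation. Sections~\ref{sec: planes} and~\ref{sec: orbits} treat Lagrangian planes and closed orbits respectively. Theorems~\ref{main} and~\ref{main-product} are proved in Section~\ref{sec: obstruction}, and Theorem~\ref{main-euclidean} in Section~\ref{sec: euclidean}.

\section{Geometric setup}\label{sec: setup}

\subsection{Liouville domains and their covers}\label{ss: conventions}
Let $(X,\lambda)$ be a Liouville domain, with completion $\wh X$ and Liouville vector field $Z$. The complement of the skeleton in $\wh X$ is the symplectisation $SY$ of $Y=\partial X$. A contact form $\alpha$ on $Y$ determines a \emph{radial coordinate} $r\colon SY\to(0,\infty)$ by $\lambda=r\alpha$, and we extend $r$ by zero on the skeleton. Hamiltonian vector fields are defined by $\iota_{V_H}d\lambda=-dH$, so that $V_r$ is the Reeb vector field.

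Floer groups have coefficients in a field $\K$, include all homotopy classes and are ungraded. Symplectic cohomology $\SH(X)$ and wrapped Floer cohomology $\HW(L_0,L_1)$ are direct limits over Hamiltonians $h(r)$ which vanish for $r\le1$ and are linear at infinity. A \emph{Lagrangian plane} is a properly embedded Lagrangian copy of $\R^n$ which, at infinity, is cylindrical over a Legendrian sphere.

For a discrete group $G$, a \emph{$G$-cover} $\wt X\to\wh X$ is a principal $G$-bundle. It assigns a conjugacy class $c$ of $G$ to every loop. If $L_0,L_1$ are Lagrangian planes with chosen lifts $\wt L_0,\wt L_1$, then a chord from $L_0$ to $L_1$ lifts to a chord from $\wt L_0$ to $g\wt L_1$ for a unique $g\in G$. Hence
$$\SH(X)=\bigoplus_c\SH_c(X),\qquad \HW(L_0,L_1)=\bigoplus_{g\in G}\HW_g(L_0,L_1).$$
We use the following standard facts.
\begin{itemize}
\item[(F1)] The groups $\HW_g$ are invariant under exact cylindrical isotopies, the lifts being carried along \cite{AS1,GPS1}. By pulling back the Floer data, they can be computed in $\wt X/G'$ for any subgroup $G'\subset G$ of finite index.
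\item[(F2)] There is a K\"unneth isomorphism $\SH(X_1\times X_2)\cong\SH(X_1)\otimes\SH(X_2)$ \cite{Oancea}. It comes from split Hamiltonians and continuation maps, so it respects free homotopy classes.
\item[(F3)] Wrapped Floer cohomology, with local systems on the Lagrangian submanifolds allowed, is a unital module over $\SH(X)$. Viterbo restriction to a Liouville subdomain is unital \cite{Ritter}.
\end{itemize}

\subsection{The torus bundle domain}\label{ss: W}
Choose linear coordinates $x_1,x_2$ on $\R^2$ in which $A(x_1,x_2)=(e^{-\nu}x_1,e^{\nu}x_2)$, with $\nu>0$. Put
$$\wt W=\{(x_1,x_2,p_1,p_2)\in T^*\R^2: p_1>0\},\qquad \lambda_W=p_1dx_1+p_2dx_2.$$
The Hamiltonian $K=p_2x_2-p_1x_1$ generates the flow
$$a_t(x_1,x_2,p_1,p_2)=(e^{-t}x_1,e^tx_2,e^tp_1,e^{-t}p_2),$$
which preserves $\lambda_W$ and $p_1p_2$.

From now on $G=\Z^2\rtimes_A\Z$ is the group generated by the lattice translations and by $a_\nu$. It is torsion free, and it is residually finite because it embeds in $GL_3(\Z)$. An element $g\in G$ multiplies $p_1$ by a constant $e^{\kappa(g)}$.

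The functions $(x_1,x_2,\log p_1)$ and $p_1p_2$ identify $\wh W=\wt W/G$ with $M\times\R$. This is the completion of the Liouville domain $W=\{|p_1p_2|\le1\}$, whose radial coordinate is $r_W=|p_1p_2|^{1/2}$. Where $r_W>0$ we have
\begin{equation}\label{eq: Reeb}
V_{r_W}=\frac{\operatorname{sign}(p_2)}{2r_W}\,(p_2\partial_{x_1}+p_1\partial_{x_2}),\qquad dx_1(V_{r_W})>0.
\end{equation}
The following lemma is contained in the computations of \cite{CLMM}.

\begin{lemma}\label{SH of W}
The group $\SH_c(W)$ is nonzero for infinitely many conjugacy classes $c$ of $G$.
\end{lemma}
\begin{proof}
Let $v$ be a primitive lattice vector with coordinates $v_1,v_2>0$. Its conjugacy class $[v]$ is its $A$-orbit. The number $v_1v_2$ depends only on this class and is unbounded, so there are infinitely many such classes.

Take $H=h(r_W)$, where $h$ is convex, has final slope greater than $2\sqrt{v_1v_2}$, and satisfies $h''>0$ where $h'=2\sqrt{v_1v_2}$. By \eqref{eq: Reeb}, the time one flow of $H$ translates a point of $\wt W$ by $v$ exactly when
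$$p_2/p_1=v_1/v_2,\qquad h'(r_W)=2\sqrt{v_1v_2}.$$
These equations have a unique solution $(p_1,p_2)$, and it is nondegenerate. Thus the orbits in the class $[v]$ form a single Morse--Bott two-torus. Its orientation local system is trivial, since the linearised flow along all these orbits is the same in a translation invariant framing. The Floer cohomology in this class is therefore $H^*(T^2;\K)$. It does not change when the final slope is increased.
\end{proof}

\subsection{Contact manifolds of type $Q$}
Fix a function $F\colon[0,\infty)^2\to[0,\infty)$ which is smooth away from the origin, homogeneous of degree one and nondecreasing in each variable, and which equals $\max(a,b)$ whenever $\min(a,b)\le\frac34\max(a,b)$. For a connected Liouville domain $Q$ of positive dimension, the contact boundary of $W\times Q$ is
$$Y_Q=\{F(r_W,r_Q)=1\}\subset\wh W\times\wh Q.$$
It inherits a $G$-cover from $\wh W$. Its Reeb flow preserves $r_W$, and the lifted flow preserves $p_1$. On $Y_Q\cap\{r_W<3/4\}$ we have $r_Q=1$, and the Reeb flow there is that of $\partial Q$, leaving the point of $\wh W$ fixed.

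\begin{dfn}\label{type Q}
A closed connected contact manifold $Y$ is \emph{of type $Q$} if it has a contact form and a $G$-cover $\wt Y$ with the following properties.
\begin{itemize}
\item[(T1)] An open subset of $Y$ is identified with $Y_Q\cap\{r_W>1/4\}$, compatibly with the contact forms and the $G$-covers.
\item[(T2)] Let $\wt Y_1\subset\wt Y$ be the Reeb invariant subset $\{r_W\ge1/2\}$. For every compact set $C\subset\wt Y$, the union of the Reeb orbits in $\wt Y\setminus\wt Y_1$ which meet $C$ is relatively compact.
\end{itemize}
A Liouville filling of $Y$ is \emph{admissible} if the $G$-cover extends over it.
\end{dfn}

\begin{ex}\label{basic example}
The manifold $Y_Q$ is of type $Q$, since every orbit in (T2) lies in a set $\{\wt w\}\times\partial Q$. The product $W\times Q$ is an admissible filling.
\end{ex}

If $X$ is an admissible filling of a manifold of type $Q$, then by (T1) the symplectisation $SY\subset\wh X$ contains the open set
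\begin{equation}\label{eq: U}
U=\{r_W>r_Q/4\}\subset\wh W\times\wh Q,\qquad\text{on which } r=F(r_W,r_Q).
\end{equation}

\section{Generation and homotopy classes}\label{sec: finiteness}

The Weinstein hypothesis enters Floer theory through the following result.

\begin{thm}[{\cite[Theorem 1.4]{CDGG}, \cite[Theorems 1.1 and 1.2]{Ganatra}}]\label{OC}
Let $X$ be a Weinstein domain and let $\mathcal D$ be the full subcategory of its wrapped Fukaya category formed by the cocore planes. Then $\mathcal{OC}\colon\HH_*(\mathcal D,\mathcal D)\to\SH(X)$ is an isomorphism, and the diagonal bimodule of $\mathcal D$ is perfect.
\end{thm}

\begin{prop}\label{finiteness}
Let $X$ be a Weinstein domain with a $G$-cover. Suppose that, for every pair of cocore planes $D,D'$, only finitely many of the groups $\HW_g(D,D')$ are nonzero. Then only finitely many of the groups $\SH_c(X)$ are nonzero.
\end{prop}
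\begin{proof}
Choose lifts of the finitely many cocores. The morphism spaces of $\mathcal D$ are then graded by $G$. The $A_\infty$ operations respect the grading because polygons lift to the cover. By hypothesis, the cohomology of all morphism spaces is concentrated in a finite set $E\subset G$, which we take to contain the identity.

The Hochschild complex splits according to the conjugacy class of the cyclic product of the degrees. The map $\mathcal{OC}$ respects the splittings, because the punctured discs it counts are homotopies between their boundary loops and their asymptotic orbits.

Let $\mathcal B\to\mathcal D$ be the bar resolution of the diagonal bimodule. It is the increasing union of the $G$-graded sub-bimodules
$$\mathcal B_N=\bigoplus_{k\le N}\mathcal D\otimes\mathcal D[1]^{\otimes k}\otimes\mathcal D.$$
A perfect bimodule is a compact object of the derived category of bimodules. Therefore the inverse of the quasi-isomorphism $\mathcal B\to\mathcal D$ factors through some $\mathcal B_N$ in that category. It follows that the natural map
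$$\HH_*(\mathcal D,\mathcal B_N)\to\HH_*(\mathcal D,\mathcal D)$$
is surjective. This map also respects the splittings.

The quotient $\mathcal B_k/\mathcal B_{k-1}$ is a sum of products of a left and a right Yoneda module, tensored with $k$ morphism complexes. Its Hochschild homology is thus a sum of cyclic tensor products of $k+1$ groups $\HW(D,D')$. Hence $\HH_*(\mathcal D,\mathcal B_N)$ is concentrated in the finitely many conjugacy classes which meet $E^{N+1}$. The same is then true of $\HH_*(\mathcal D,\mathcal D)$ and of $\SH(X)$.
\end{proof}

\section{Wrapped Floer cohomology of Lagrangian planes}\label{sec: planes}

In this section and the next, $Y$ is of type $Q$ and $X$ is an admissible filling of $Y$.

\begin{lemma}\label{shift}
There is a contact flow $\psi_t$ on $\wt Y$ which preserves $\wt Y_1$ and equals $a_t\times\mathrm{id}$ on it.
\end{lemma}
\begin{proof}
Let $\beta$ be a smooth function of $r_W/r$ which vanishes for $r_W/r\le1/3$ and equals one for $r_W/r\ge2/5$. The Hamiltonian $\beta K$ is defined on the preimage of $U$ and extends by zero to the symplectisation of $\wt Y$. It is homogeneous of degree one.

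The functions $K,r_W,r_Q$ Poisson commute. Hence the flow of $\beta K$ preserves $K,\beta,r_W$ and $r$. On each orbit it is the composition of $a_{\beta t}$ with the Hamiltonian flow of $\beta$ for time $Kt$. The flow of $\beta$ is complete, because it preserves the compact level sets of $r$ in $SY$. So the flow of $\beta K$ is complete, and its restriction to $\{r=1\}$ is the required $\psi_t$.
\end{proof}

The flow $\psi_t$ does not descend to $Y$. It can nevertheless be applied to any Legendrian submanifold which lifts to $\wt Y$.

\begin{prop}\label{planes}
For any two Lagrangian planes $L_0,L_1\subset\wh X$, only finitely many of the groups $\HW_g(L_0,L_1)$ are nonzero.
\end{prop}
\begin{proof}
Let $\Lambda_0,\Lambda_1\subset\wt Y$ be the Legendrian boundaries of $\wt L_0,\wt L_1$. They are compact, so there is $C>0$ with $|\log p_1|\le C$ on $\Lambda_i\cap\wt Y_1$. We claim that, for each $T\ge0$, all but finitely many of the elements $g$ with $\HW_g(L_0,L_1)\ne0$ satisfy
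\begin{equation}\label{eq: window}
|\kappa(g)-T|\le2C.
\end{equation}
The cases $T=0$ and $T=5C$ are incompatible, so the claim implies the proposition.

The set $\bigcup_{0\le t\le T}\psi_t(\Lambda_0)$ is compact. By residual finiteness it embeds in $\wt Y/G'$ for some subgroup $G'$ of finite index. In the Liouville manifold $\wt X/G'$ we extend the resulting Legendrian isotopy to a cylindrical Hamiltonian isotopy of the image of $\wt L_0$. Lifting it, we obtain a plane $\wt L_0'\subset\wt X$ with Legendrian boundary $\psi_T(\Lambda_0)$. By (F1), the group $\HW_g(L_0,L_1)$ can be computed from the chords from $\wt L_0'$ to $g\wt L_1$.

If this group is nonzero, then either $\wt L_0'$ meets $g\wt L_1$ or there is a Reeb chord from $\psi_T(\Lambda_0)$ to $g\Lambda_1$. The first happens for only finitely many $g$, because $G$ acts properly and both planes are cylindrical over compact Legendrian submanifolds. By (T2), a chord in $\wt Y\setminus\wt Y_1$ also exists for only finitely many $g$. Along a chord in $\wt Y_1$ the function $\log p_1$ is constant. It is within $C$ of $T$ at the starting point and within $C$ of $\kappa(g)$ at the end point. This gives \eqref{eq: window}.
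\end{proof}

\section{Symplectic cohomology in nontrivial classes}\label{sec: orbits}

The aim of this section is the following result.

\begin{prop}\label{independence}
For every nontrivial conjugacy class $c$ of $G$ we have
$$\SH_c(X)\cong\SH_c(W)\otimes\SH(Q).$$
\end{prop}

We confine the Floer cylinders to the set $U$ of \eqref{eq: U}. The argument is a variant of the integrated maximum principle of \cite[Lemma 7.2]{AS1}, with the closed form $dx_1$ in place of the Liouville form.

\subsection{A barrier}
Choose a smooth nondecreasing function $f\colon[0,\infty)\to\R$ with $f(x)\ge x$, which equals $1/4$ near zero and equals $x$ for $x\ge1/2$. On $U$ define
$$b=\frac{r_W}{f(r_Q)},\qquad B=\{1/3\le b\le1/2\}.$$
On $\{b\ge1/3\}$ we have $r_W\ge r_Q/3$ and $r\ge r_W\ge1/12$. Therefore this set is closed in $\wh X$. At a point of $B$ with $r_Q\le1/2$ we have $r_W\le1/4$, and so $r\le1/2$. Hence
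\begin{equation}\label{eq: slab}
r=r_Q\quad\text{and}\quad b=r_W/r_Q\qquad\text{on } B\cap\{r>1/2\}.
\end{equation}

On $U$ the form $dx_1$ is well defined up to a positive locally constant factor. By \eqref{eq: slab}, every Hamiltonian $H=h(r)$ which vanishes for $r\le1$ satisfies
\begin{equation}\label{eq: H on B}
dx_1(V_H)=db(V_H)=0\qquad\text{on } B.
\end{equation}

\begin{lemma}\label{good J}
There is a compatible almost complex structure $J$ on $\wh X$, cylindrical on $\{r\ge1\}$, such that $dx_1\circ J$ is a positive multiple of $db$ at every point of $B$.
\end{lemma}
\begin{proof}
By \eqref{eq: Reeb} we have $dx_1(V_b)>0$ on $B$. So $V_b$ and $V_{x_1}$ span a field of symplectic planes $\Pi$. Let $J$ preserve $\Pi$ and its symplectic complement, and send $V_b$ to a positive multiple of $V_{x_1}$. This is consistent with compatibility, since $d\lambda(V_b,V_{x_1})=dx_1(V_b)>0$. Then $dx_1\circ J=d\lambda(JV_{x_1},\cdot)$ is a positive multiple of $db$.

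On $B\cap\{r>1/2\}$, the functions $b$ and $x_1$ are invariant under the Liouville flow and Poisson commute with $r$, by \eqref{eq: slab}. There $\Pi$ is contained in the contact hyperplanes, and the two oriented lines spanning it are Liouville invariant. So $J$ can be chosen cylindrical on $B\cap\{r\ge1\}$. It extends to $\wh X$ because the pointwise choices form a contractible space.
\end{proof}

Let $c$ be a nontrivial conjugacy class. A closed Reeb orbit whose lift is bounded represents an element of finite order in $G$, and hence the identity. By (T2) and the description of the Reeb flow of $Y_Q$, the one-periodic orbits of $h(r)$ in the class $c$ therefore satisfy $r_W\ge\frac34r$ and $r\ge1$. In particular they lie in $\{b>1/2\}$.

We make these orbits nondegenerate by a small time-dependent perturbation supported in $\{b>1/2\}$. We achieve transversality in the class $c$ by perturbing $J$ in the same open set, which every cylinder in that class enters. For continuation maps we use monotone homotopies of the same form. Thus \eqref{eq: H on B} and the conclusion of Lemma~\ref{good J} on $B$ hold for all our data.

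\subsection{Confining the cylinders}

\begin{lemma}\label{no escape}
Every Floer or continuation cylinder $u\colon\R\times S^1\to\wh X$ in the class $c$ is contained in $\{b>1/3\}$.
\end{lemma}
\begin{proof}
The lifts of the asymptotic orbits preserve $p_1$, so $c$ is contained in the normal subgroup $\Z^2=\ker\kappa$. Thus $u$ lifts to $\wt X/\Z^2$, and we denote a lift by the same letter. The $\Z^2$-cover $\wt X\to\wt X/\Z^2$ and the homomorphism $x_1\colon\Z^2\to\R$ define a class
$$\sigma\in H^1(\wt X/\Z^2;\R).$$
Over $U$ the form $dx_1$ is single valued on $\wt X/\Z^2$, and it represents $\sigma$.

Choose a regular value $\delta\in(1/3,1/2)$ of $b\circ u$, and let $\Sigma$ be the complement of $u^{-1}(\{b>\delta\})$. Since $\{b\ge\delta\}$ is closed in $\wh X$ and the asymptotic orbits lie in $\{b>1/2\}$, the set $\Sigma$ is a compact surface with boundary $u^{-1}(\{b=\delta\})$. The class $\sigma$ is defined on all of $u(\Sigma)$, and so
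\begin{equation}\label{eq: Stokes}
\int_{\partial\Sigma}u^*dx_1=0.
\end{equation}

The Floer equation reads $(du-V_H\otimes dt)\circ j=J\circ(du-V_H\otimes dt)$. We apply $dx_1$ along $\partial\Sigma$. By \eqref{eq: H on B} and Lemma~\ref{good J}, the form $(u^*dx_1)\circ j$ is a positive multiple of $d(b\circ u)$ there. If $\mathbf n$ is the outward normal of $\Sigma$, then $d(b\circ u)(\mathbf n)>0$ and $j\mathbf n$ orients $\partial\Sigma$. Hence the integrand in \eqref{eq: Stokes} is everywhere positive, and $\partial\Sigma$ must be empty. The cylinder is connected and noncompact, so $\Sigma$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{independence}]
The preceding discussion applies both to $X$ and to $W\times Q$. Choose cofinal Hamiltonians, homotopies and almost complex structures for these two domains which agree on their common subset $\{b\ge1/3\}$. By Lemma~\ref{no escape}, the two direct systems of Floer complexes in the class $c$ coincide. Hence $\SH_c(X)\cong\SH_c(W\times Q)$, and we conclude by (F2).
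\end{proof}

\section{Obstructing Stein fillings}\label{sec: obstruction}

\begin{thm}\label{obstruction}
If $\SH(Q)\ne0$, then a contact manifold of type $Q$ has no Weinstein filling.
\end{thm}
\begin{proof}
Let $X$ be a Weinstein filling of such a manifold $Y$. Its dimension $2n$ is at least six. It is obtained from a collar of $Y$ by attaching handles of index at least $n\ge3$, so $\pi_1(Y)\to\pi_1(X)$ is an isomorphism and $X$ is admissible. By Propositions~\ref{planes} and~\ref{finiteness}, only finitely many of the groups $\SH_c(X)$ are nonzero. By Proposition~\ref{independence} and Lemma~\ref{SH of W}, infinitely many are.
\end{proof}

Theorem~\ref{main-product} follows by Example~\ref{basic example}.

\begin{proof}[Proof of Theorem~\ref{main}]
For every $m\ge2$ there is a contractible Liouville domain $Q$ of dimension $2m$ with nonzero symplectic cohomology over some field. For $m=2$ one can take a Stein domain $R$ whose completion is Ramanujam's surface, and any field \cite{SS}, \cite[Section 5]{Seidel}. For $m\ge3$ such domains are constructed in \cite{AS2}, and for $m\ge4$ also in \cite{McLean}. We take $m=n-2$. By Theorem~\ref{main-product}, the boundary of $W\times Q$ has no Stein filling.

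It remains to identify the smooth manifold $W\times Q=M\times\Delta$, where $\Delta=[-1,1]\times Q$. The manifold $\Delta$ is contractible, and its boundary, being the double of $Q$, is simply connected. The complement of an open ball in $\Delta$ is therefore a simply connected h-cobordism. Its product with $M$ is an h-cobordism of dimension $2n\ge8$ with zero Whitehead torsion, and hence is trivial. So $W\times Q\cong M\times D^{2n-3}$. This is $D^*M\times D^{2n-6}$, since $M$ is parallelisable.
\end{proof}

\begin{rem}
By Eliashberg's existence theorem \cite{CE}, the manifold $W\times Q$ carries a Stein structure in the same almost symplectic class. The contact structure of Theorem~\ref{main} is thus homotopic, as an almost contact structure, to a Stein fillable one.
\end{rem}

\section{Domains in Euclidean space}\label{sec: euclidean}

In this section we prove Theorem~\ref{main-euclidean}. The idea that twisted Floer theory can be read off from a Hamiltonian circle space lying over the manifold is well known; see for example \cite{LS}. We prove the form of it that we need.

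\subsection{Circle bundles}
Let $(X,\lambda)$ be a Liouville domain. Let $P\to\wh X$ be a principal $\R/\Z$-bundle, with generating vector field $\partial_\theta$, connection form $\eta$ and curvature $d\eta=\Omega$. We omit pull-backs from the notation. On $P\times\R$, with coordinate $\mu$ on $\R$, put
$$\lambda_P=\lambda+\mu\eta,\qquad d\lambda_P=d\lambda+\mu\Omega+d\mu\wedge\eta.$$
Over a compact subset of $\wh X$, the form $d\lambda_P$ is symplectic for small $|\mu|$. Its Liouville vector field is the sum of $\mu\partial_\mu$ and a horizontal vector field, and along $\mu=0$ the latter is the lift of $Z$.

A \emph{bundle domain} is a compact domain in $P\times\R$ which is a Liouville domain for $\lambda_P$ and contains in its interior the part of $P\times\{0\}$ lying over the skeleton of $X$. That part is then its skeleton. So all bundle domains have the same completion $\wh X_P$ and contactomorphic boundaries. For small $\epsilon>0$ an example is
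\begin{equation}\label{eq: bundle domain}
X_P=\{F(|\mu|/\epsilon,r)\le1\},
\end{equation}
because in the coordinate $\mu/\epsilon$ the Liouville vector field converges to the sum of $\mu\partial_\mu$ and the lift of $Z$ as $\epsilon\to0$. Over $\{r\le3/4\}$ this domain is $\{|\mu|\le\epsilon\}$.

Suppose now that $X$ is Stein, so that $\lambda=-d\rho\circ J_X$ for a strictly plurisubharmonic function $\rho$ with $X=\{\rho\le C\}$. For $N>0$ put $y=N\mu$. Let $J$ be the almost complex structure on $P|_X\times\R$ which lifts $J_X$ on the horizontal spaces and satisfies $J\partial_y=\partial_\theta$. Then $\eta=-dy\circ J$, and therefore
\begin{equation}\label{eq: potential}
\lambda_P=-d\Phi\circ J,\qquad \Phi=\rho+\frac{y^2}{2N}.
\end{equation}

\begin{lemma}\label{bundle is Weinstein}
If $X$ is Stein and $N$ is large, then $X_N=\{\Phi\le C\}$ is a bundle domain on which $d\lambda_P$ tames $J$. Its boundary is Weinstein fillable.
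\end{lemma}
\begin{proof}
On $X_N$ we have $|\mu|=O(N^{-1/2})$, which gives tameness. By \eqref{eq: potential}, the Liouville vector field $Z_P$ satisfies $d\Phi(Z_P)=d\lambda_P(Z_P,JZ_P)$. So it is gradient-like for $\Phi$ and points outwards along the boundary. If $\Phi'$ is a Morse function, $C^2$-close to $\Phi$ and equal to it near the boundary, the same computation shows that $-d\Phi'\circ J$ is a Weinstein structure.
\end{proof}

\begin{prop}\label{bundle obstruction}
Let $S$ be a connected Liouville domain of dimension at least four, with a circle bundle $P$ such that $\SH(S_P)\ne0$. Then the boundary of $W\times S$ has no Stein filling.
\end{prop}
\begin{proof}
Let $X$ be a Stein filling of $Y=\partial(W\times S)$, of dimension $2n\ge8$. The $G$-cover extends over $X$ as before. Since $H^3(X,Y;\Z)\cong H_{2n-3}(X;\Z)=0$, the pull-back of $P$ extends to a circle bundle $P'$ over $\wh X$.

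Identify $SY\subset\wh X$ with the complement of the skeleton in $\wh W\times\wh S$. After composing with the Liouville flow, we can assume that $r_W,r_S<1/10$ on $X\cap SY$. Choose a connection on $P'$ which is pulled back from $\wh S$ near $\partial X$ and outside $X$. Let $Q=S_P$ be given by \eqref{eq: bundle domain} with $\epsilon$ small. We define a domain $X'\subset P'\times\R$ by
$$|\mu|\le\epsilon\ \text{ over } X,\qquad F(r_W,r_Q)\le1\ \text{ over } \wh X\setminus X,$$
where the second condition describes a subset of $\wh W\times Q$. The two conditions agree near $\partial X$, and the Liouville vector field points outwards on both pieces. Thus $X'$ is a bundle domain, and $\partial X'$ is Weinstein fillable by Lemma~\ref{bundle is Weinstein}.

We check that $\partial X'$, with the $G$-cover pulled back from $\wh X$, is of type $Q$. It coincides with $Y_Q$ over $\wh X\setminus X$, which gives (T1). Over $X$ and over $\{r_W<1/2,\ r_S<1/2\}$ it is given by $\mu=\pm\epsilon$. Its Reeb orbits there are the circle fibres, which lift to closed orbits. Every other orbit in (T2) stays in a set $\{\wt w\}\times(\partial Q\cap\{r_S\ge1/2\})$. This gives (T2), and we have contradicted Theorem~\ref{obstruction}.
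\end{proof}

\subsection{Comparison with twisted coefficients}
We now take $\K=\R$. Given a closed two-form $\Omega$ and Lagrangian planes $L_0,L_1$, choose primitives $\gamma$ of $\Omega$ on the planes. The twisted group $\HW^\Omega(L_0,L_1)$ is defined by counting each strip $u$ with the weight
\begin{equation}\label{eq: weight}
\exp\Big(\int u^*\Omega-\int_{\partial}u^*\gamma\Big).
\end{equation}
It depends only on the cohomology class of $\Omega$; see \cite{Ritter,Siegel}.

\begin{prop}\label{comparison}
Let $S$ be a Stein domain and let $P$ be a circle bundle over it with curvature $\Omega$. If $\HW^\Omega(L,L)\ne0$ for some cocore plane $L$, then $\SH(S_P)\ne0$.
\end{prop}
\begin{proof}
Since $L$ is contractible, we can choose the connection so that $P|_L$ has a flat section $\sigma$. Consider
$$\mathbf L=P|_L\times\{0\},\qquad \mathbf D=\sigma(L)\times\R.$$
The form $\lambda_P$ vanishes on both, because $\lambda|_L=0$. So they define Liouville invariant Lagrangian submanifolds of $\wh S_P$. We equip $\mathbf L$ with the rank one local system of holonomy $\exp\int\eta$. By (F3), it is enough to show that $\HW(\mathbf L,\mathbf D)\ne0$.

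\emph{Step 1: reduction to filtered complexes.} Write $S=\{\rho\le C\}$ and fix a regular value $C_0<C$ above all critical values. Choose a radial coordinate $r$ with $\{r\le2\}\subset\{\rho<C_0\}$. The radial coordinate $r_P$ of the domain \eqref{eq: bundle domain} is circle invariant and restricts to $r$ on $\{\mu=0\}$.

Fix a convex function $h$ on $[0,2)$ which vanishes on $[0,1]$ and whose slope tends to infinity. For a generic slope $k$, let $h_k$ be its linear continuation from the point where $h'=k$. Let $L_k$ be the image of $L$ under the time one flow of $h_k(r)$. The flow of $h_k(r_P)$ preserves $\{\mu=0\}$ and covers that of $h_k(r)$ there. Hence it takes $\mathbf L$ to $\mathbf L_k=P|_{L_k}\times\{0\}$, and the potential of $\mathbf L_k$ is pulled back from $L_k$.

The groups $\HW^\Omega(L,L)$ and $\HW(\mathbf L,\mathbf D)$ are the direct limits of the Floer cohomologies of $(L_k,L)$ and of $(\mathbf L_k,\mathbf D)$. In both cases the action $rh_k'-h_k$ of a generator increases with its slope. As usual for convex radial Hamiltonians, the continuation map from slope $j$ to slope $k$ is then induced by the inclusion of the subcomplex of action at most $a_j$, where $a_j$ is the value of $rh'-h$ at slope $j$. It therefore suffices to identify the two action filtered complexes for each fixed $k$. We make $L_k$ transverse to $L$ by an arbitrarily small Hamiltonian perturbation in $\{\rho<C_0\}$, and perturb $\mathbf L_k$ accordingly. The generators then correspond by $x\mapsto(\sigma(x),0)$, and their actions agree.

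\emph{Step 2: lifting strips.} Let $J_S^t$ be a small time-dependent perturbation of the complex structure $J_S$, supported in $\{\rho<C_0\}$. Let $J^t$ be its lift to $P|_S\times\R$, defined as above. By \cite[Lemma 7.2]{AS1}, every Floer strip $u$ for $(L_k,L)$ lies in $\{\rho\le C_0\}$.

A $J^t$-holomorphic lift of $u$ consists of a lift $\hat u$ to $P$ and a function $y$ with $\hat u^*\eta=-dy\circ j$. Differentiating, and imposing the boundary conditions, we obtain
$$\Delta y\;ds\wedge dt=u^*\Omega,\qquad y=0\ \text{ on the side of } \mathbf L_k,\qquad \partial_ty=0\ \text{ on the side of } \mathbf D.$$
This mixed problem on the strip has a unique bounded solution. The solution decays exponentially at both ends, and $\sup|y|\le\frac12\sup|\Delta y|$ by the maximum principle. The lift $\hat u$ is then determined by the condition $\hat u=\sigma\circ u$ on the side of $\mathbf D$. So every strip has exactly one lift.

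By exactness there is no bubbling. Hence $|du|$, and with it $|y|$, is bounded uniformly over all strips and all sufficiently small perturbations. This bound does not involve $N$. We fix $N$ so large that all lifts lie in a fixed compact subset of the interior of the domain $S_N$ of Lemma~\ref{bundle is Weinstein}.

\emph{Step 3: there are no other strips.} Extend $J$ from $S_N$ to a tame almost complex structure on $\wh S_P$ which is cylindrical at infinity, and extend $J^t$ as a small compactly supported perturbation of it. For the unperturbed $J$, Equation~\eqref{eq: potential} holds along $\partial S_N$, and $\lambda_P$ vanishes on both Lagrangian submanifolds outside $S_N$. By \cite[Lemma 7.2]{AS1}, all $J$-holomorphic strips for $(\mathbf L_k,\mathbf D)$ lie in $S_N$. They are therefore lifts, and lie in the compact set of Step~2. By Gromov compactness, the $J^t$-holomorphic strips also lie in the interior of $S_N$ when the perturbation is small enough. So they are lifts too. We choose such a perturbation which is regular for $(L_k,L)$.

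\emph{Step 4: comparing the counts.} The linearised operator at a lift is triangular. Its diagonal entries are the linearised operator at $u$ and the operator $\bar\partial$ on the trivial line bundle with boundary conditions $i\R$ and $\R$. The latter is invertible. Thus the lift is regular and has the same index as $u$. It also has the same sign, if the Spin structures are induced by the splittings $T\mathbf L_k=TL_k\oplus\R\partial_\theta$ and $T\mathbf D=TL\oplus\R\partial_y$.

The local system on $\mathbf L_k$ has holonomy $\exp\int(\eta-\gamma)$, where $d\gamma=\Omega|_{L_k}$, and $\eta$ vanishes on $\mathbf D$. By Stokes's theorem, the holonomy along the boundary of the lift equals the weight \eqref{eq: weight}. The two filtered complexes are therefore isomorphic.
\end{proof}

\subsection{Proof of Theorem~\ref{main-euclidean}}
We use the six-dimensional Weinstein domain $S$ introduced by Maydanskiy \cite{Maydanskiy} and studied by R.~Harris \cite{Harris}. In the terminology of \cite{MS} it is the subflexibilisation of $T^*S^3$.

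\begin{thm}[\cite{MS,Siegel}]\label{subflexible}
The domain $S$ embeds in $\C^3$ as a Liouville subdomain. Moreover $\HW^\Omega(L,L)\ne0$ for a cocore plane $L$ and a closed two-form $\Omega$ with integral periods.
\end{thm}

The first statement is \cite[Theorem 1.2]{MS}. The second is the nonvanishing for a Lefschetz thimble through which \cite[Theorem 1.3]{Siegel} is proved, in Section~7 of that paper. It applies because the thimbles of $T^*S^3$ are cotangent fibres. The thimbles of $S$ are the cocores of the handle decomposition given by its Lefschetz fibration; see \cite[Section 8]{BEE}.

For exact symplectic manifolds of the same dimension, we write $X_1\prec X_2$ if every compact subset of $X_1$ has a neighbourhood with an exact symplectic embedding in $X_2$. This relation is transitive and is preserved by products.

\begin{lemma}\label{embeddings}
The following hold:
\begin{enumerate}
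\item $\wh W\times\C\prec T^*M$;
\item $T^*N\times\C\prec\C^{k+1}$ for every closed parallelisable manifold $N$ of dimension $k$;
\item $\wh S\prec\C^3$ and $\wh R\times\C\prec\C^3$, where $\wh R$ is Ramanujam's surface.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $M=(\R^2\times\R)/G$, where $a_\nu$ adds $\nu$ to the last coordinate. Let $(z,\zeta)$ be the coordinates on $T^*\R\cong\C$. The map $\wt W\times T^*\R\to T^*\R^3$ given by
$$(x_1,x_2,p_1,p_2,z,\zeta)\mapsto(x_1+\zeta/p_1,\ x_2,\ z+\log p_1;\ p_1,\ p_2,\ \zeta)$$
is a $G$-equivariant embedding. It pulls the canonical one-form back to $\lambda_W+\zeta dz+d\zeta$.

(2) By Gromov's h-principle and general position \cite{CE}, $N$ has a Legendrian embedding in the standard sphere $S^{2k+1}$. It is then an exact isotropic submanifold of $\C^{k+1}$ with trivial symplectic normal bundle. So a neighbourhood of the zero section in $T^*N\times\C$ embeds exactly in $\C^{k+1}$. Conjugating by the Liouville flows gives the statement.

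(3) The first relation follows from Theorem~\ref{subflexible} by the same rescaling. The manifold $\wh R\times\C$ is a contractible subcritical Weinstein manifold of dimension six, and hence is symplectomorphic to $\C^3$ by \cite[Chapter 14]{CE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-euclidean} and Corollary~\ref{no converse}]
Put $k=n-7$, $S'=S\times R\times D^*T^k$ and $X=W\times S'$. By Lemma~\ref{embeddings},
$$\wh X\prec\wh W\times T^*T^k\times\C^5\prec T^*(M\times T^k)\times\C^4\prec\C^n.$$
So $X$ embeds exactly in $\C^n$, and its Liouville form extends to a global primitive. In the proof of Theorem~\ref{main} we saw that $W\times R\cong M\times D^5$. Hence $X$ has handles of index at most $3+3+k=n-1$, and by \cite{CE} it is diffeomorphic to a subcritical Stein domain.

By \cite[Theorem 1.1]{CE}, a Weinstein homotopy with fixed Morse function makes $S$ a Stein domain, and it carries the cocores along. Let $P$ be a circle bundle whose curvature is the form $\Omega$ of Theorem~\ref{subflexible}. Then $\SH(S_P)\ne0$ by Proposition~\ref{comparison}. For the pull-back of $P$ to $S'$, a bundle domain is $S_P\times R\times D^*T^k$. Its symplectic cohomology is nonzero by (F2). By Proposition~\ref{bundle obstruction}, the boundary of $X$ has no Stein filling. This proves the theorem.

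In particular $X$ is not Liouville homotopic to a Weinstein domain. The symplectic cohomology of $\C^n$ vanishes over $\Z$. So (F3), which holds over any ring, shows that the symplectic cohomology and all wrapped Floer cohomology groups of $X$ vanish. This proves the corollary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem{AS2} M.~Abouzaid and P.~Seidel, \emph{Altering symplectic manifolds by homologous recombination}, arXiv:1007.3281.

\bibitem{BEE} F.~Bourgeois, T.~Ekholm and Y.~Eliashberg, \emph{Effect of Legendrian surgery}, Geom. Topol. 16 (2012).

\bibitem{Bowden} J.~Bowden, \emph{Exactly fillable contact structures without Stein fillings}, Algebr. Geom. Topol. 12 (2012).

\bibitem{BCS} J.~Bowden, D.~Crowley and A.~Stipsicz, \emph{The topology of Stein fillable manifolds in high dimensions I}, Proc. Lond. Math. Soc. 109 (2014).

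\bibitem{BGMZ} J.~Bowden, F.~Gironella, A.~Moreno and Z.~Zhou, \emph{Tight contact structures without symplectic fillings are everywhere}, J. Eur. Math. Soc. (2026), doi:10.4171/JEMS/1787.

\bibitem{BC} J.~Breen and A.~Christian, \emph{Torus bundle Liouville domains are stably Weinstein}, arXiv:2109.07615.

\bibitem{CDGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, arXiv:1712.09126.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{CLMM} K.~Cieliebak, O.~Lazarev, T.~Massoni and A.~Moreno, \emph{Floer theory of Anosov flows in dimension three}, arXiv:2211.07453.

\bibitem{EOY} Y.~Eliashberg, N.~Ogawa and T.~Yoshiyasu, \emph{Stabilized convex symplectic manifolds are Weinstein}, Kyoto J. Math. 61 (2021).

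\bibitem{Fake} \emph{Fake Weinstein manifolds exist}, preprint, arXiv:2612.36635.

\bibitem{Ganatra} S.~Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem{GPS1} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, arXiv:1706.03152.

\bibitem{GPS2} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, arXiv:1809.03427.

\bibitem{Geiges} H.~Geiges, \emph{Examples of symplectic 4-manifolds with disconnected boundary of contact type}, Bull. London Math. Soc. 27 (1995).

\bibitem{Harris} R.~Harris, \emph{Distinguishing between exotic symplectic structures}, J. Topol. 6 (2013).

\bibitem{LS} Y.~Lekili and E.~Segal, \emph{Equivariant Fukaya categories at singular values}, arXiv:2304.10969.

\bibitem{LMN} S.~Lisi, A.~Marinkovi\'c and K.~Niederkr\"uger, \emph{On properties of Bourgeois contact structures}, arXiv:1801.00869.

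\bibitem{Maydanskiy} M.~Maydanskiy, \emph{Exotic symplectic manifolds from Lefschetz fibrations}, arXiv:0906.2224.

\bibitem{McLean} M.~McLean, \emph{Lefschetz fibrations and symplectic homology}, Geom. Topol. 13 (2009).

\bibitem{Mitsumatsu} Y.~Mitsumatsu, \emph{Anosov flows and non-Stein symplectic manifolds}, Ann. Inst. Fourier 45 (1995).

\bibitem{MS} E.~Murphy and K.~Siegel, \emph{Subflexible symplectic manifolds}, arXiv:1510.01867.

\bibitem{Oancea} A.~Oancea, \emph{The K\"unneth formula in Floer homology for manifolds with restricted contact type boundary}, Math. Ann. 334 (2006).

\bibitem{Ritter} A.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013).

\bibitem{Seidel} P.~Seidel, \emph{A biased view of symplectic cohomology}, arXiv:0704.2055.

\bibitem{SS} P.~Seidel and I.~Smith, \emph{The symplectic topology of Ramanujam's surface}, Comment. Math. Helv. 80 (2005).

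\bibitem{Siegel} K.~Siegel, \emph{Squared Dehn twists and deformed symplectic invariants}, arXiv:1609.08545.

\bibitem{Zhou} Z.~Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds I}, J. Topol. 14 (2021).

\end{thebibliography}
\end{document}
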